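\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\widetilde{\mathcal{M}}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\PModI}{\mathrm{PModI}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Sewing for surfaces of arbitrary type]{Quasisymmetric sewing and rigged moduli spaces for bordered surfaces of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rigged moduli space of conformal field theory consists of bordered Riemann surfaces with parametrized boundaries. For finite genus and finitely many boundary curves, Radnell and Schippers showed that it is a complex manifold covered by Teichm\"uller space, and that sewing is holomorphic.

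We remove the finiteness hypotheses and prove the following. (1) If the systole is positive, the covering theorem holds on an open dense set. If the systole is zero, it holds nowhere. (2) ``Open dense'' cannot be improved in general. (3) Sewing along any family of boundary curves is a holomorphic split submersion.

The same method proves Fujikawa's conjecture that the Teichm\"uller modular group of a surface with positive systole has a non-empty region of discontinuity. This region is in fact dense.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement and discussion of results}

Radnell and Schippers \cite{RS} proved that the Teichm\"uller space of a compact bordered Riemann surface covers the moduli space of quasisymmetrically rigged surfaces. They also proved that sewing is holomorphic for the induced complex structure. We determine what becomes of this theorem for an arbitrary bordered surface.

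A \emph{bordered surface} is here any hyperbolic Riemann surface $\Sigma$ with non-empty ideal boundary $\partial\Sigma$. It may have infinitely many handles, punctures and boundary components. A \emph{rigged surface} of type $\Sigma$ is a pair $(\Sigma_1,\psi)$, where $\psi:\partial\Sigma\to\partial\Sigma_1$ is the boundary value of a quasiconformal map $\Sigma\to\Sigma_1$. The conformal equivalence classes of such pairs form the \emph{rigged moduli space} $\M(\Sigma)$. For compact bordered surfaces this is the space of \cite{RS}, once $\partial\Sigma$ has been parametrized.

Taking boundary values defines a surjection $P:T(\Sigma)\to\M(\Sigma)$ from Teichm\"uller space. Its fibres are the orbits of the group $\PModI(\Sigma)$ of quasiconformal mapping classes, rel boundary, that fix $\partial\Sigma$ pointwise. Call $p\in T(\Sigma)$ \emph{regular} if
\[
\inf\{\tau(p,\rho\cdot p): 1\ne\rho\in\PModI(\Sigma)\}>0,
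\]
where $\tau$ is the Teichm\"uller distance. Let $T^{\reg}(\Sigma)$ be the set of regular points and $\M^{\reg}(\Sigma)$ its image. The \emph{systole} $\sys(\Sigma)\in[0,\infty]$ is the infimum of the lengths of the closed geodesics. Its positivity is a quasiconformal invariant.

\begin{theorem}\label{main}
Let $\Sigma$ be any bordered surface.
\begin{enumerate}
\item The set $T^{\reg}(\Sigma)$ is open, and $\M^{\reg}(\Sigma)$ has a unique complex Banach manifold structure for which $P:T^{\reg}(\Sigma)\to\M^{\reg}(\Sigma)$ is a holomorphic covering. At no other point of $\M(\Sigma)$ does $P$ have a continuous local section.
\item If $\sys(\Sigma)>0$, then $T^{\reg}(\Sigma)$ is dense. If $\sys(\Sigma)=0$, it is empty.
\item Suppose $\Sigma$ is sewn from bordered surfaces $\Sigma_1,\dots,\Sigma_r$ along finitely or infinitely many pairs of boundary circles. Then the sewing map $\prod T(\Sigma_i)\to T(\Sigma)$ is a surjective holomorphic split submersion. If all these surfaces have positive systole, it induces a holomorphic split submersion from an open dense subset of $\prod\M(\Sigma_i)$ to $\M^{\reg}(\Sigma)$.
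\end{enumerate}
\end{theorem}

The main point is the density in (2). It is the best general statement, although for a large class of surfaces nothing has to be removed.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item Let $D_1,D_2,\dots$ be disjoint closed Jordan discs in a compact Riemann surface $S$. Suppose the set $E_0$ where they accumulate is totally disconnected and disjoint from the discs. Let $\Sigma=S\setminus(E_0\cup\bigcup D_i)$. Then all points of $T(\Sigma)$ are regular if and only if $\sys(\Sigma)>0$.
\item There is a bordered surface of infinite genus, without punctures and with positive systole, whose Teichm\"uller space has a non-regular point.
\end{enumerate}
\end{theorem}

The case of finitely many discs in (1) is the covering theorem of \cite{RS}. Density comes from the following rigidity theorem, in which $K(\cdot)$ denotes the maximal dilatation.

\begin{theorem}\label{rigid}
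Let $\Gamma$ be a torsion-free Fuchsian group with $\sys(\HH/\Gamma)>0$, and let $\Lambda\subset\partial\HH$ consist of three points. There are quasiconformal maps $W:\HH\to\HH$, with $W\Gamma W^{-1}$ Fuchsian and $K(W)$ arbitrarily close to $1$, that have the following property for some $\delta>0$. If a quasiconformal map $f$ normalizes $\Gamma$, fixes $\Lambda$ pointwise and satisfies $K(WfW^{-1})\le1+\delta$, then $f$ commutes with $\Gamma$.
\end{theorem}

No border is needed here, and so we also obtain a result on the full modular group. Its \emph{region of discontinuity} is the set of points $p$ such that, for some $r>0$, only finitely many group elements move $p$ by less than $r$.

\begin{theorem}\label{fuji}
Let $R$ be a hyperbolic Riemann surface with non-abelian fundamental group and positive systole. The region of discontinuity of the reduced modular group is dense in the reduced Teichm\"uller space of $R$.
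\end{theorem}

\subsection{Background}

Segal's definition of conformal field theory \cite{Segal} requires a complex structure on the rigged moduli space for which sewing is holomorphic. After \cite{RS}, the sewing of caps was shown to be a submersion in \cite{RSfiber}, and a Weil--Petersson version of the covering theorem was developed; see the survey \cite{RSS}. These results concern finite genus and finitely many boundary curves. Schippers and Staubach \cite{SS} asked whether the correspondence with Teichm\"uller space extends to infinite genus or infinitely many riggings. Theorems \ref{main} and \ref{sharp} answer this question.

The obstacle is that modular groups of surfaces of infinite type need not act discontinuously \cite{FST}. Fujikawa \cite{Fu} showed, using Dehn twists, that the region of discontinuity is empty when the systole vanishes. The easy half of Theorem \ref{main}(2) is the same observation. She showed that the region is non-empty if the systole is positive and the injectivity radius also satisfies an \emph{upper} bound condition, and conjectured that the upper bound is unnecessary. Under both conditions Matsuzaki \cite{Ma} obtained density. Theorem \ref{fuji} removes the upper bound from both results.

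\subsection{Outline}

Section \ref{prelim} collects standard estimates. Section \ref{deform} constructs $W$ by shortening two sparse families of geodesic segments. The first family rounds the lengths of the loops that generate $\Gamma$. The second gives a smaller advantage to some selected loops. Section \ref{rigidity} shows that an almost conformal symmetry must preserve this advantage, and deduces Theorem \ref{rigid}. The other theorems are proved in Sections \ref{moduli} and \ref{sewing}. Section \ref{notation} lists the notation.

\section{Preliminaries}\label{prelim}

In Sections \ref{prelim}--\ref{rigidity} we fix $\Gamma$ and $\Lambda$ as in Theorem \ref{rigid}. Let $o$ be the centre of the ideal triangle spanned by $\Lambda$, and let $d$ be the distance of curvature $-1$. Constants in $O(\cdot)$ depend only on $\Gamma$ and $\Lambda$. The word \emph{near} means ``within distance $O(1)$ of''.

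\subsection{Hyperbolic geometry}

Every triangle has a \emph{centre}, a point near its three sides. Boundedly many segments issuing from one point form a tree, up to an additive error $O(1)$ in distances \cite[Chapter 2]{GH}. Two geodesics that stay near each other along a stretch are exponentially close in terms of the distance to the ends of the stretch. Hence, if $\psi:\HH\to[0,2]$ is $2$-Lipschitz and $\psi[x,y]$ denotes its integral along the segment $[x,y]$, then
\begin{equation}\label{add}
\psi[x,y]=\psi[x,c]+\psi[c,y]+O(1)\qquad\text{for $c$ near $[x,y]$.}
\end{equation}

For a subgroup $H\le\Gamma$, let $C_H$ be the closed convex hull of $H\Lambda$. It contains $Ho$, and each of its points is near a ray from $o$ to a point of $\overline{H\Lambda}$.

\begin{lemma}\label{disp}
If $1\neq\eta\in H$, then $d(x,\eta x)\ge 2d(x,C_H)-O(1)$.
\end{lemma}

\begin{proof}
A hyperbolic $\eta$ has its axis in $C_H$, and its translation length is at least the systole. If $\eta$ is the parabolic $z\mapsto z+1$, then $C_H\supset\{\operatorname{Im}z\ge1/2\}$. In both cases the usual displacement formula gives the claim.
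\end{proof}

\subsection{Quasiconformal maps}

A $K$-quasiconformal self-map $f$ of $\HH$ satisfies
\begin{equation}\label{qi}
d(fx,fy)\le K\bigl(d(x,y)+\log4\bigr);
\end{equation}
see \cite[Theorem 5.1]{EMM}. For $K\le2$ it therefore maps geodesics near geodesics, and centres of triangles near centres.

\begin{lemma}\label{var}
Let $f:\HH\to\HH$ be quasiconformal, fix $0,1,\infty$, and have dilatation $\mu$ with $k=\|\mu\|_\infty\le1/4$. For real $x$ with $|x|=e^L\ge1$,
\[
\log|f(x)|=L+\frac2\pi\operatorname{Re}\iint_{\HH\cap\{1<|z|<e^L\}}\frac{\mu(z)}{z^2}\,dA+O(k+k^2L),
\]
where $dA$ is Euclidean area. In particular $\log|f(x)|-L=O(k(1+L))$.
\end{lemma}

\begin{proof}
Extend $\mu$ by reflection, and let $f^t$ be the normalized solution with dilatation $t\mu/k$. The function $t\mapsto\log|f^t(x)|$ is harmonic for $|t|<1$. By the H\"older estimates it is $O(1+L)$ for $|t|\le1/2$. At $t=k$ it thus equals its linear Taylor polynomial up to $O(k^2(1+L))$. By the variational formula \cite[Chapter V]{Ah}, the linear term is
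\[
-\frac1\pi\operatorname{Re}\iint_{\mathbb C}\mu(z)\frac{x-1}{z(z-1)(z-x)}\,dA.
\]
This kernel differs from $-z^{-2}\mathbf 1_{\{1<|z|<|x|\}}$ by $O(1)$ in $L^1$.
\end{proof}

\begin{corollary}\label{rot}
Let $\eta\in\Gamma$ be hyperbolic with translation length $L$. Suppose $f$ commutes with $\eta$ and fixes a point of $\partial\HH$ strictly on one side of its axis. If $K(f)-1$ is below a constant depending only on the systole, then for every $x\in\partial\HH$ on the other side the projections of $x$ and $f(x)$ to the axis are less than $L/2$ apart.
\end{corollary}

\begin{proof}
Normalize so that $\eta(z)=e^Lz$ and the fixed point is $1$. By commutation we may assume $1\le|x|\le e^L$. Apply Lemma \ref{var}, noting that $L$ is bounded below.
\end{proof}

\section{Quasiconformal deformations along segments}\label{deform}

From now on $\kappa>0$ is a sufficiently small parameter. Implied constants do not depend on it.

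\subsection{Patterns}

\begin{definition}
A \emph{pattern} is a $\Gamma$-invariant family of compact geodesic segments $Z$, called \emph{zones}, at mutual distance at least $1/\kappa$, with $\Gamma$-invariant weights $w_Z\in[0,2]$. We identify it with the function $\sum_Z w_Z\max(1-d(\cdot,Z),0)$.
\end{definition}

Given two patterns $\chi$ and $\chi'$, where the weights of $\chi$ are at most $1$, put
\[
\ell(x,y)=d(x,y)-\kappa\chi[x,y],\qquad
\lambda(x,y)=\ell(x,y)-\kappa^{3/2}\chi'[x,y].
\]

\begin{lemma}\label{realize}
There is a quasiconformal $W:\HH\to\HH$ such that $W\Gamma W^{-1}$ is Fuchsian, $K(W)=1+O(\kappa)$, and
\[
d(Wx,Wy)=\lambda(x,y)+O(\kappa^2d(x,y)+1).
\]
\end{lemma}

\begin{proof}
For a zone $Z$ choose coordinates with $Z=[ia,ib]$. Let $\nu_Z$ be the Beltrami differential equal to $z/\bar z$ on $\{a<|z|<b,\ |\arg z-\pi/2|<\pi/4\}$ and to $0$ elsewhere. It is independent of the coordinates and is supported within distance $1$ of $Z$. Let $W$ have the $\Gamma$-invariant dilatation
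\[
-\kappa\sum_{Z\in\chi}w_Z\nu_Z-\kappa^{3/2}\sum_{Z\in\chi'}w_Z\nu_Z .
\]

Normalize so that $x=i$, $y=ie^L$ with $L\ge0$, and $W$ fixes $0,1,\infty$. Comparing centres of ideal triangles gives $d(Wx,Wy)=\log W(e^L)+O(1)$, so Lemma \ref{var} applies. For a single zone, consider the numbers
\[
\frac2\pi\operatorname{Re}\iint_{\HH\cap\{1<|z|<e^L\}}\frac{\nu_Z}{z^2}\,dA
\qquad\text{and}\qquad
\int_{[x,y]}\max(1-d(\cdot,Z),0).
\]
Both equal, up to $O(1)$, the length of the part of $Z$ within distance $1$ of $[x,y]$. Indeed, on that stretch the two geodesics are exponentially close. Off it they diverge linearly, and $|z|^{-2}dA$ is hyperbolic area multiplied by $\cosh^{-2}$ of the distance to the imaginary axis.

Only $O(\kappa L+1)$ zones come within $1/(3\kappa)$ of $[x,y]$, and each causes an error $O(\kappa)$. All other zones together contribute $O(\kappa Le^{-1/(3\kappa)})$.
\end{proof}

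The function $\ell$ is additive along geodesics and satisfies $(1-\kappa)d\le\ell\le d$. By \eqref{add} it satisfies the triangle inequality up to $O(1)$. Write $\ell(\gamma)=\ell(o,\gamma o)$, and let $m(\gamma)$ be the $\ell$-midpoint of $[o,\gamma o]$. Define the $\Gamma$-invariant \emph{height}
\[
v(x)=\min_{\alpha\in\Gamma}\ell(\alpha o,x).
\]

\begin{lemma}\label{height}
Suppose the subgroup $H$ contains every $\alpha$ with $\ell(\alpha)\le t$.
\begin{enumerate}
\item[(a)] If $\gamma\notin H$ and $p\in[o,m(\gamma)]$, then $v(p)\ge\ell(o,p)-(\ell(\gamma)-t)-O(1)$.
\item[(b)] If $\ell(o,p)\le t/2-R$, $\ell(o,q)\le t/2$ and $\alpha\notin H$, then $d(p,\alpha q)\ge R-O(1)$.
\item[(c)] If $\ell(o,p)\le t/2-R$, $d(p,C_H)\ge R$ and $\ell(\eta)\le t$, then every $\Gamma$-translate of $[o,\eta o]$ is at distance at least $R-O(1)$ from $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $v(p)=\ell(\alpha o,p)=\ell(o,p)-b$. Both $\alpha$ and $\alpha^{-1}\gamma$ have length at most $\ell(\gamma)-b+O(1)$, and one of them is not in $H$.

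(b) We have $t<\ell(\alpha)\le\ell(o,p)+d(p,\alpha q)+\ell(o,q)+O(1)$.

(c) A point of such a translate is $\alpha q$ with $q\in C_H$ and $\ell(o,q)\le t/2$. If $\alpha\in H$ it lies in $C_H$. Otherwise use (b).
\end{proof}

\subsection{The first pattern}

Let $H_n$ be generated by the elements with $\ell(\gamma)\le n$. Call $\gamma$ \emph{tight at stage $n$} if $\ell(\gamma)\le n$ and $\gamma\notin H_{n-1}$. Let $10^{j(n)}$ be the largest power of $10$ dividing $n$.

\begin{proposition}\label{round}
The pattern $\chi$ can be chosen so that every $\gamma$ tight at stage $n$ satisfies
\[
d\bigl(m(\gamma),C_{H_{n-1}}\bigr)=O(10^{j(n)}/\kappa).
\]
\end{proposition}

\begin{proof}
Put $s_j=2\cdot10^j/\kappa$. Starting from the empty pattern, we insert $\Gamma$-orbits of zones in stages $n=1,2,\dots$. During stage $n$, the symbols $\ell,m,v$ refer to the current pattern, and $H$ is generated by the elements of current length at most $n$. We maintain the following condition.
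\begin{itemize}
\item[$(*)$] Each zone has a translate that lies within distance $1$ of $C_H$ and in $\{\ell(o,\cdot)\le n/2\}$.
\end{itemize}

\smallskip\noindent\emph{An insertion.}
Suppose there are $0\le j\le j(n)$ and $\gamma\notin H$ with
\begin{equation}\label{violate}
\ell(\gamma)\le n+\kappa s_j,\qquad d(m(\gamma),C_H)\ge10s_j.
\end{equation}
Let $Y$ be the part of $[o,m(\gamma)]$ at distance between $s_j$ and $2s_j$ from $m(\gamma)$. On $Y$ we have $d(\cdot,C_H)\ge8s_j$ and, by Lemma \ref{height}(a),
\begin{equation}\label{layer}
n/2-2.01s_j\le v\le\ell(o,\cdot)\le n/2-0.9s_j.
\end{equation}
By $(*)$ and Lemmas \ref{disp} and \ref{height}(b), $Y$ is at distance at least $1/\kappa$ from the old zones and from its own translates.

Consider the pairs $(Z,w)$, with $Z$ a subsegment of $Y$ and $w\in[0,1]$, whose insertion gives some $\beta\notin H$ length at most $n$. They form a compact set containing $(Y,1)$. Insert a pair that minimizes $\operatorname{length}(Z)+w$. Minimality in $w$ shows that no element outside the old $H$ gets length less than $n$.

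Each endpoint of $Z$ is within distance $1$ of a translate of $[o,\beta o]$, since otherwise $Z$ could be trimmed. (If $Z$ is a point, this holds because $\ell(\beta)$ has changed.) So the endpoint is within distance $1$ of $\alpha q$ for some $\alpha\in\Gamma$ and $q\in[o,m(\beta^{\pm1})]$. By Lemma \ref{height}(b), $\alpha$ belongs to the new $H$. Convexity now gives $(*)$.

Each insertion adds to $H$ an element of the finite set $\{\beta:d(o,\beta o)\le2n\}$. So after finitely many insertions \eqref{violate} has no solution, and stage $n$ ends.

\smallskip\noindent\emph{Short elements keep their lengths.}
An element of length less than $n$ after an insertion at stage $n$ lies in the old $H$. Apply Lemma \ref{height}(c) with the old $H$, the new $\ell$, and $t$ slightly below $n$. It shows that the insertion did not change the length of this element. Let $\chi$ be the union of all the zones. An element of final length at most $n$ is then unaffected after stage $n$, and $H_n$ is the group $H$ at the end of stage $n$.

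\smallskip\noindent\emph{The estimate.}
Let $\gamma$ be tight at stage $n$, let $j=j(n)$, and let $n_0$ be the largest multiple of $10^{j+1}$ below $n$. Then $n-n_0<5\kappa s_j$. If $n_0=0$, the estimate follows from $o\in C_{H_{n-1}}$.

Otherwise let $\ell_0$ be the length function at the end of stage $n_0$. The later zones that affect $\gamma$ were inserted at stages in $(n_0,n]$, hence with indices at most $j$. If there are any, let $[p,p']$ be the smallest subsegment of $[o,\gamma o]$ outside which they contribute nothing. The numbers $\ell(o,p)$ and $\ell(p',\gamma o)$ do not change after stage $n_0$. By \eqref{layer}, each is at least $n_0/2-2.01s_j-O(1)$. Hence $d(p,p')\le4.1s_j$. In all cases
\[
\ell_0(\gamma)\le\ell(\gamma)+4.1\kappa s_j<n_0+\kappa s_{j+1}.
\]
Since $\gamma\notin H_{n_0}$ and stage $n_0$ ended, the $\ell_0$-midpoint of $[o,\gamma o]$ is within $10s_{j+1}$ of $C_{H_{n_0}}$. It is also within $O(\kappa s_j)$ of $m(\gamma)$.
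\end{proof}

We fix this $\chi$, and with it $\ell$, $m$, $v$ and the groups $H_n$.

\subsection{The second pattern}\label{second}

Fix a stage $n$ and put $H=H_{n-1}$, $C=C_H$. A \emph{midpoint} is a point $X=m(\gamma)$ with $\gamma$ tight at stage $n$; we regard $\gamma$ as part of the data. Its \emph{partner} is $X'=m(\gamma^{-1})=\gamma^{-1}X$. There are finitely many midpoints.

A \emph{scale} is a power $z$ of $10^5$ with $z\ge\kappa^{-2}$. For each scale we select midpoints in two \emph{rounds}, each with a \emph{depth} $h$ and a weight $w$.
\begin{itemize}
\item First round: $h=z$ and $w=1$. Choose a maximal set $E_1$ of midpoints, closed under taking partners, whose $H$-orbits are at distance at least $20h$ from one another and from $C$.
\item Second round: $h=20z$ and $w=10^{-3}$. Choose a maximal set $E_2$ of midpoints whose $H$-orbits are at distance at least $20h$ from one another and from $C\cup HE_1$.
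\end{itemize}
Maximality gives
\begin{align}
d(X',\,C\cup HE_1\cup HX)&<20z&&\text{for }X\in E_2,\label{partner}\\
d(X,\,C\cup HE_1\cup HE_2)&<400z&&\text{for every midpoint }X.\label{cover}
\end{align}

The \emph{tips} of a round are the points $A=\eta X$ with $\eta\in H$ and $X$ selected. By Lemma \ref{disp}, distinct tips of a round are at least $20h$ apart. The \emph{stem} of $A$ is $\eta[o,X]$. The \emph{zone} of $A$ is the part of the stem at distance between $h$ and $2h$ from $A$. By Lemma \ref{height}(a), on this zone
\begin{equation}\label{zoneheight}
n/2-2h-O(1)\le v\le n/2-(1-\kappa)h.
\end{equation}
Let $q_A$ be the point of the stem at distance $3h$ from $A$. The perpendicular to the stem at $q_A$ bounds a half-plane $U_A$ containing $A$. Let $I_A$ be its closed arc at infinity. A \emph{gap} is a component of $\partial\HH\setminus\overline{H\Lambda}$.

\begin{lemma}\label{arcs}
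We have $d(U_A,C)\ge16h$, so $I_A$ lies in a gap. The arcs $I_A$ of one round are pairwise disjoint.
\end{lemma}

\begin{proof}
We have $d(q_A,C)\ge17h$ and $[o,\eta o]\subset C$. So every geodesic from $o$ to a point of $U_A\cup I_A$ passes near $q_A$. Convexity of $d(\cdot,C)$ gives the first claim.

Suppose $I_A$ meets $I_B$ with $A\ne B$. Then a ray from $o$ passes near $q_A$ and $q_B$, say in this order. The stem of $B$ then passes near $q_A$, at distance at least $17h-O(1)$ from $B$. Thus $v(q_A)\le n/2-16h$. But Lemma \ref{height}(a) gives $v(q_A)\ge n/2-3h-O(1)$.
\end{proof}

For each round, and each $H$-orbit of gaps containing arcs $I_A$ of that round, choose one such $A$ and \emph{mark} the tips in $HA$. Give the zone of a tip weight $2w$ if the tip is marked and $w$ otherwise. Let $\chi'$ consist of the $\Gamma$-translates of all these zones, over all stages, scales and rounds.

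This is a pattern. Zones of one round are far apart by the separation of tips and Lemma \ref{height}(b). Zones of different rounds of one stage are far apart by \eqref{zoneheight}, since their depths differ by a factor of at least $20$. Zones of different stages are far apart by Lemma \ref{height}(c). In each case the distance is at least $\kappa^{-2}/2$.

Let $W$ be the map of Lemma \ref{realize} for $\chi$ and $\chi'$.

\section{Rigidity of the deformed surface}\label{rigidity}

\subsection{Small maps}

Call a quasiconformal map $g:\HH\to\HH$ \emph{small} if it normalizes $\Gamma$, fixes $\Lambda$ pointwise and has $K(WgW^{-1})\le1+\kappa^3$. Let $|k|\le1/\kappa$. Then $K(g^k)=1+O(\kappa)$, and $g^ko$ is near $o$. By \eqref{qi} and Lemma \ref{realize},
\[
\lambda(g^kx,g^ky)=\lambda(x,y)+O(\kappa^2d(x,y)+1).
\]
Hence $g^k$ preserves $d$ and $\ell$ up to $O(\kappa d+1)$. Put $\phi_k(x)=\ell(o,g^kx)-\ell(o,x)$. Splitting at the centre of the triangle $(o,x,y)$ and using \eqref{add}, we get
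\begin{equation}\label{lip}
\phi_k(x)-\phi_k(y)=O(\kappa d(x,y)+1).
\end{equation}
The same argument for $\lambda$, with $y=g^{-k}x$, gives
\begin{equation}\label{second-diff}
\lambda(o,g^kx)+\lambda(o,g^{-k}x)-2\lambda(o,x)=O(\kappa^2d(x,g^{-k}x)+1).
\end{equation}

Until Section \ref{finish} we fix a stage $n$, use the notation of Section \ref{second}, and assume that \emph{$g$ is small and commutes with every element of $H=H_{n-1}$}. Then $g$ fixes $\overline{H\Lambda}$ pointwise and preserves every gap. Write $\gamma_k=g^k\gamma g^{-k}$. If $\gamma\notin H$, then $\gamma_k\notin H$, so $\ell(\gamma_k)>n-1$. A midpoint or tip is \emph{moving} if its tight element does not commute with $g$.

\begin{lemma}\label{thick}
There is $c>0$, depending only on $\Gamma$ and $\Lambda$, such that $d(X,\zeta X)\ge c$ for every midpoint $X$ and every $1\ne\zeta\in\Gamma$.
\end{lemma}

\begin{proof}
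Only parabolic $\zeta$ need attention. Fix $c_1\in(0,1)$ smaller than all $d(o,\alpha o)$ with $\alpha\ne1$. Suppose $X=m(\gamma)$ lies at depth $b$ in the horoball where $\zeta$ moves points by at most $c_1$. The segment $[o,\gamma o]$ enters this horoball at $p$ and leaves it at $q$, with $d(p,q)\ge2b$.

For two consecutive integers $i$, the point $\zeta^iq$ is near $p$. For these, $\ell(\zeta^i\gamma)\le n-b+O(1)$. If $b$ were large, both elements would lie in $H$, and hence so would $\gamma$. Thus $b=O(1)$.
\end{proof}

\begin{lemma}\label{slide}
If $X$ is a moving midpoint and $s=d(X,gX)+d(X',gX')$, then $\phi_1(X)=O(\sqrt\kappa\,s+1)$.
\end{lemma}

\begin{proof}
Let $X=m(\gamma)$ and $\zeta=\gamma_1\gamma^{-1}\ne1$. Since $\zeta X=\gamma_1X'$ and $gX=\gamma_1gX'$, we have $d(X,\zeta X)\le s$. We claim that
\begin{equation}\label{lower}
\phi_k(X)\ge-O(s+1)\qquad(|k|\le1/\kappa).
\end{equation}
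If $\zeta\notin H$, this follows from $n-1<\ell(\zeta_k)\le2\ell(o,g^kX)+2s+O(1)$.

If $\zeta\in H$, choose $\xi\in\Lambda$ not fixed by $\zeta$. Then $X$ is within $O(s+1)$ of the centre of an ideal triangle whose vertices are fixed by $g$. For hyperbolic $\zeta$, use its two fixed points and a suitable $\zeta^i\xi$. For parabolic $\zeta$, use its fixed point and suitable $\zeta^i\xi,\zeta^{i+1}\xi$, together with Lemma \ref{thick}. The map $g^k$ moves this centre by $O(1)$, so \eqref{lower} holds again.

Finally, $d(X,g^iX)=O(|i|(s+1))$ for $|i|\le1/\kappa$. Summing \eqref{lip} along the orbit gives
\[
\phi_{\pm k}(X)=\pm k\phi_1(X)+O(\kappa k^2(s+1)+k).
\]
Take $k=\lfloor\kappa^{-1/2}\rfloor$ and use \eqref{lower} with both signs.
\end{proof}

\subsection{Descent through the scales}

For a midpoint or tip $X$, put $X_k=g^kX$ if $X$ is moving, and $X_k=X$ otherwise. Let $\Delta(X)=d(X,X_1)$, so that $\Delta(\eta X)=\Delta(X)$ for $\eta\in H$. A tip $A$ of depth $h$ is \emph{stationary} if $\Delta(A)\le5h$. For a midpoint $X$, let $\xi_X$ be the endpoint of the ray from $o$ through $X$, and put $\xi_{\eta X}=\eta\xi_X$.

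\begin{proposition}\label{descent}
For every scale $z$, all tips of scale $z$ are stationary, and all midpoints satisfy $\Delta(X)\le1000z$.
\end{proposition}

This is trivial for large $z$, since there are finitely many midpoints. In the rest of this subsection we assume it for the scale $10^5z$ and prove it for $z$. Thus $\Delta(X)\le10^8z$ for every midpoint. Put $\eps=\sqrt\kappa\,z$, and note that $1\le\kappa^2z$. We say that a segment \emph{meets} a zone if it comes within distance $1$ of it.

\begin{lemma}\label{star}
Let $X$ be a midpoint and $|k|,|l|\le50$.
\begin{enumerate}
\item[(a)] $X_k$ is near the ray $[o,g^k\xi_X)$, and $\ell(o,X_k)=n/2+O(\eps)$. On $[o,X_k]$ we have $v=\ell(o,\cdot)+O(\eps)$.
\item[(b)] $d(X_k,X_l)=\Delta(X)+O(\eps)$ for $k\ne l$.
\item[(c)] Let $X$ be moving and $d(A,X)=O(z)$. If $A$ is near $C$, then $d(A,g^kA)=O(\eps)$. If $A$ is a stationary tip of depth $h$, then $d(A,g^kA)\le5h+O(\eps)$.
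\item[(d)] Suppose $[o,X_k]$ meets a zone of $\chi'$ of stage $n$ and depth $h$, where $z\le h=O(z)$. Then it is the zone of a tip $A$, not merely a $\Gamma$-translate of one. Moreover $d(X_k,A)\le4h+O(\eps)$ and $g^k\xi_X\in I_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X=m(\gamma)$.

(a) The ray passes near $g^kX$ and near $\gamma_ko$. This gives the first claim, whether or not $X$ is moving. The second follows from Lemma \ref{slide} and \eqref{lip}. Since $X_k$ is near $[o,\gamma_ko]$ and $\gamma_k^{-1}X_k=X'_k$,
\begin{equation}\label{halves}
\ell(\gamma_k)=\ell(o,X_k)+\ell(o,X'_k)+O(1)=n+O(\eps).
\end{equation}
Lemma \ref{height}(a) now gives the third claim.

(b) Consecutive points $X_k$ are $\Delta(X)+O(\eps)$ apart, and all have the same distance from $o$ up to $O(\eps)$. The tree approximation gives the upper bound. The points $g^k\xi_X$ form a monotone sequence in an arc between two points of $\Lambda$, which subtends the angle $2\pi/3$ at $o$. So for $k<l$ the angle between $g^k\xi_X$ and $g^l\xi_X$ is at least the angle between $g^k\xi_X$ and $g^{k+1}\xi_X$. This gives the lower bound.

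(c) For a moving tip use (b). In the other cases $A$ is near a geodesic from $o$ that $g^k$ maps near itself. This is a ray to a point of $\overline{H\Lambda}$, or the segment $[o,\eta\beta o]$ if $A=\eta m(\beta)$ and $\beta$ commutes with $g$. Hence $d(A,g^kA)=O(|\phi_k(A)|+1)$. By (a) and \eqref{lip}, $\phi_k(A)=O(\eps)$.

(d) Let $p\in[o,X_k]$ be within distance $1$ of $\alpha q$, where $q$ is in the zone of a selected midpoint $Y$. Then $\ell(\alpha)\le n-h+O(\eps)$, so $\alpha\in H$ and $A=\alpha Y$ is a tip. By (a) and \eqref{zoneheight}, $d(p,X_k)\le2h+O(\eps)$. Finally the ray $[o,g^k\xi_X)$ passes near $p$, so it enters $U_A$ and stays there.
\end{proof}

By (a) and (b), the segments $[o,X_k]$ run together until distance $\Delta(X)/2+O(\eps)$ from their endpoints, and then diverge pairwise. We call their terminal parts of length $\Delta(X)/2$ the \emph{legs} of $X$; if a segment is shorter than this, its leg is the whole segment. For moving $X$, $d(A,X)=O(z)$ and $|k|,|l|\le20$, we shall combine (c) with
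\begin{equation}\label{transfer}
d(X_l,A)\le d(X_k,A)+d(A,g^{l-k}A)+O(\eps).
\end{equation}

The next lemma is the central step.

\begin{lemma}\label{key}
Consider a round of scale $z$. If it is the second round, assume that the tips of the first are stationary.
\begin{enumerate}
\item For any midpoint $Y$, the segments $[o,Y_k]$ with $|k|\le20$ together meet at most one marked zone of this round.
\item Let $X$ be a moving midpoint selected in this round. For some $1\le k\le20$, both $[o,X_k]$ and $[o,X_{-k}]$ meet zones of this round. If $X$ is marked, they meet marked zones.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ and $w$ be the depth and weight of the round.

(1) Suppose the zones of marked tips $A\ne B$ are met. By Lemma \ref{star}(d), $g^k\xi_Y\in I_A$ and $g^l\xi_Y\in I_B$ for some $k,l$. The two arcs thus lie in one gap. So $B=\eta A$, where $\eta\in H$ is hyperbolic and its axis joins the endpoints of the gap. By Lemma \ref{arcs}, each arc projects to a set of diameter $O(e^{-h})$ on the axis. Hence $g^{l-k}$ displaces a projection by the translation length of $\eta$, up to $O(e^{-h})$. This contradicts Corollary \ref{rot}.

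(2) Let $X=m(\gamma)$ and $e_k=\ell(\gamma_k)-\ell(\gamma)\ge-1$. For a pattern $\psi$ put
\[
D_k(\psi)=\sum_{Y\in\{X,X'\}}\bigl(\psi[o,Y_k]+\psi[o,Y_{-k}]-2\psi[o,Y]\bigr).
\]
By \eqref{second-diff} and \eqref{halves}, $e_k+e_{-k}=\kappa^{3/2}D_k(\chi')+O(\kappa^2z)$. Also $D_k(\chi')=O(z)$. Therefore
\begin{equation}\label{ineq}
D_k(\chi')\ge-O(\eps),\qquad e_{\pm k}=O(\kappa^{3/2}z).
\end{equation}

Let $\psi_0$ consist of the zones of this round, all with weight $w$. Let $\psi_*$ consist of its marked zones, with weight $w$. We bound from above the contributions to $D_k$ of the parts of $\chi'-\psi_0$. By \eqref{add}, $\psi[o,Y_k]-\psi[o,Y]$ is at most $O(\eps)$ plus the integral of $\psi$ over the leg ending at $Y_k$.

\smallskip\noindent\emph{Earlier stages.}
Let $p$ lie on the leg ending at $Y_k$, within distance $1$ of a zone of an earlier stage. By Lemma \ref{height}(c), $p$ is within $O(\eps)$ of $Y_k$ or is near $C$. In the second case $d(p,gp)=O(\eps)$ by Lemma \ref{star}(c). Since $gp$ is near $[o,Y_{k+1}]$, the point $p$ is then within $O(\eps)$ of the start of the leg. The contribution is at most $O(\eps)$.

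\smallskip\noindent\emph{Later stages.}
Suppose $[o,Y_k]$ meets a zone of stage $n'>n$. Lemma \ref{height}(c) gives $\ell(\gamma_k)>n'-1$, so $n'-n=O(\kappa^{3/2}z)$ by \eqref{ineq}. By Proposition \ref{round},
\[
20z\le d(X,C)=O(10^{j(n)}/\kappa).
\]
Hence $n'-n<10^{j(n)}$, which forces $10^{j(n')}\le n'-n$. Proposition \ref{round} at stage $n'$ now shows that the zone has depth $O((n'-n)/\kappa)=O(\eps)$. By \eqref{zoneheight} it is met only within $O(\eps)$ of $Y_k$. All such zones together contribute at most $O(\eps)$.

\smallskip\noindent\emph{Stage $n$, scales at least $10^{10}z$.}
These zones meet no leg, by \eqref{zoneheight} and Lemma \ref{star}(a).

\smallskip\noindent\emph{Stationary rounds and marks.}
Consider the two rounds of scale $10^5z$, the first round of scale $z$ if we are in the second, and $\psi_*$. For each of these and each $Y\in\{X,X'\}$, the segments $[o,Y_k]$, $|k|\le20$, together meet at most one zone. For $\psi_*$ this is (1). For a stationary round of depth $h'$, Lemma \ref{star}(c),(d) and \eqref{transfer} would place the tips of two such zones within $13h'+O(\eps)<20h'$ of each other.

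A zone is a geodesic segment, so it can follow at most two of the diverging legs for longer than $O(\eps)$. This excludes at most $4\cdot2\cdot2=16$ values of $k\in\{1,\dots,20\}$. Fix one of the other values. For each of these patterns $\psi$, each of the four differences $\psi[o,Y_{\pm k}]-\psi[o,Y]$ is then at most $O(\eps)$.

\smallskip\noindent\emph{The remaining zones.}
Zones of stage $n$ and scale below $z$ have height at least $n/2-4\cdot10^{-4}z-O(1)$. Since $\chi'\le2$, they contribute at most $0.0032z+O(\eps)$. If we are in the first round, the second round contributes at most $4\cdot2\cdot10^{-3}\cdot20z+O(1)$, because each segment meets at most one of its zones. Now $wh=z$ in the first round and $wh=0.02z$ in the second. In both cases the total is less than $wh/5$.

\smallskip\noindent\emph{The present round.}
We claim that each of the four differences for $\psi_0$ is at most $O(\eps)$. By Lemma \ref{star}(d), $\psi_0[o,Y_{\pm k}]\le wh+O(1)$. So the claim holds when $Y$ is a tip of this round. This covers $X$, and also $X'$ in the first round.

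For $X'$ in the second round, use \eqref{partner}. If $X'$ is within $20z=h$ of a tip $\eta X$, consider the quadrilateral $o,\eta o,\eta X,X'$. It shows that $[o,X']$ follows the whole zone of $\eta X$, so $\psi_0[o,X']\ge wh-O(1)$. Otherwise $X'$ is within $20z$ of $C\cup HE_1$. By Lemma \ref{star}(c) and \eqref{transfer}, the points $X'_{\pm k}$ are within $25z+O(\eps)$ of that set. They are thus more than $370z$ from every tip of this round, and $\psi_0[o,X'_{\pm k}]=0$ by Lemma \ref{star}(d). This proves the claim.

\smallskip
The eight differences that make up $D_k(\psi_0)+D_k(\psi_*)$ are each at most $O(\eps)$. By \eqref{ineq} their sum is at least $-wh/5-O(\eps)$. So each is at least $-wh/4$. Since $\psi_0[o,X]\ge wh$, and $\psi_*[o,X]\ge wh$ when $X$ is marked, (2) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{descent}]
We treat the two rounds of scale $z$ in order. Tips that are not moving are stationary. Let $X$ be a marked moving midpoint. By Lemma \ref{key}, some $[o,X_k]$ with $k\ne0$ meets a marked zone, which must be the zone of $X$. By Lemma \ref{star}(b),(d), $\Delta(X)\le4h+O(\eps)$. So all marked tips are stationary.

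The arcs $I_A$ in a given gap are disjoint. They fall into finitely many orbits of the stabilizer of the gap in $H$, which is trivial or cyclic. So they are ordered like an interval of integers, and if there are any, one of them is marked. It suffices to show that a moving tip $A$ adjacent to a stationary tip $B$ is stationary.

The legs of $B$ have length at most $2.5h$, so $g^k\xi_B\in I_B$ for $|k|\le20$. After translating by $H$, we may apply Lemma \ref{key} to $A$. With Lemma \ref{star}(d), it gives $k\ne0$ such that both $g^{k}\xi_A$ and $g^{-k}\xi_A$ lie in arcs of the round. Choose the sign of $k$ so that $g^k$ moves $\xi_A$ weakly towards $I_B$. Since $g^k$ preserves order, $g^k\xi_A$ cannot pass $g^k\xi_B$. So it lies in $I_A$ or $I_B$, and $A_k$ is within $4h+O(\eps)$ of $A$ or of $B$.

In the second case Lemma \ref{star}(c) and \eqref{transfer} give $d(A,B)\le9h+O(\eps)$, which is false. In the first case $A$ is stationary by Lemma \ref{star}(b).

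Finally let $X$ be any moving midpoint. By \eqref{cover}, it is within $400z$ of $C$ or of a stationary tip of depth at most $20z$. Lemma \ref{star}(c) gives $\Delta(X)\le900z+O(\eps)\le1000z$.
\end{proof}

\subsection{Proof of Theorem \ref{rigid}}\label{finish}

Fix $\kappa$ small enough for the preceding arguments, and recall that $K(W)=1+O(\kappa)$. Let $z_0$ be the smallest scale. By Lemma \ref{thick} and an area count, there is $N$ such that at most $N$ elements of $\Gamma$ move a given midpoint, of any stage, by at most $2000z_0$. Choose $\delta>0$ with $(1+\delta)^N\le1+\kappa^3$.

Let $f$ be as in the theorem. We show by induction that $f$ commutes with $H_n$; the group $H_0$ is trivial. Suppose $f$ commutes with $H_{n-1}$. Let $\gamma$ be tight at stage $n$ and $X=m(\gamma)$.

Proposition \ref{descent} applies to $g=f^k$ for $0\le k\le N$. As in the proof of Lemma \ref{slide}, the element $f^k\gamma f^{-k}\gamma^{-1}$ moves $X$ by at most $\Delta(X)+\Delta(X')\le2000z_0$. Two of these $N+1$ elements coincide. So a positive power of $f$ commutes with $\gamma$, and hence fixes $\gamma\Lambda$ pointwise.

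An orientation-preserving circle homeomorphism with a fixed point fixes all of its periodic points. Thus $f$ fixes $\gamma\Lambda$ pointwise. The M\"obius maps $f\gamma f^{-1}$ and $\gamma$ then agree on $\Lambda$, so they are equal. This completes the induction, and $\Gamma=\bigcup H_n$. \qed

\section{The moduli spaces and their complex structures}\label{moduli}

\subsection{The regular part}

Write $\Sigma=\HH/\Gamma$. The lifted border is open and dense in $\partial\HH$. Choose a component $J$ of it and three points $\Lambda\subset J$. Each element of $\PModI(\Sigma)$ has a lift that is the identity on $J$, and is determined by the boundary values of this lift.

\begin{proof}[Proof of Theorem \ref{main}(1)]
The group acts by biholomorphic isometries \cite{Nag}. It acts freely, because a conformal automorphism fixing a border arc pointwise is the identity. The infimum defining regularity is an invariant continuous function of $p$. So $T^{\reg}(\Sigma)$ is open and invariant, its orbits are closed, and small balls in it are disjoint from their translates. The quotient is therefore a Hausdorff complex Banach manifold, holomorphically covered by $T^{\reg}(\Sigma)$. The covering determines the complex structure.

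Conversely, let $\sigma$ be a continuous local section at $P(p)$. We may assume $\sigma P(p)=p$. On a connected neighbourhood of $p$ write $\sigma P(q)=\rho(q)\cdot q$. Represent $q$ by its boundary homeomorphism $F_q$, normalized to fix $\Lambda$. The boundary map of $\rho(q)$ is $F_q^{-1}\circ F_{\sigma P(q)}$, which depends continuously on $q$.

For $\xi$ in the lifted border, $\rho(q)\xi$ stays in the countable set $\Gamma\xi$, so it is constant. Hence $\rho(q)=1$ for all $q$. Thus $P$ is injective near $p$, and $p$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Any point of $T(\Sigma)$ can be taken as the base point. If $\sys(\Sigma)=0$, there are simple closed geodesics whose collars have arbitrarily large modulus. The Dehn twists about them are non-trivial elements of $\PModI(\Sigma)$ with dilatation tending to $1$. So the base point is not regular.

If $\sys(\Sigma)>0$, take $W$ and $\delta$ from Theorem \ref{rigid}, with $K(W)-1$ and $\delta$ small. Suppose $\rho$ moves $[W]$ by less than $\frac12\log(1+\delta)$. Then $\rho$ has a representative with a lift $f$ that is the identity on $J$ and has $K(WfW^{-1})\le1+\delta$. So $f$ commutes with $\Gamma$ and fixes the limit set pointwise.

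On any other component $J'$ of the lifted border, $f$ agrees with some $\eta\in\Gamma$ that preserves $J'$. If $\eta\ne1$, it is hyperbolic with axis joining the endpoints of $J'$, and this contradicts Corollary \ref{rot}. So $f$ is the identity on $\partial\HH$ and $\rho=1$. Thus $[W]$ is a regular point, and it is arbitrarily close to the base point.
\end{proof}

\subsection{When all points are regular}

The rescaling argument below is of a kind familiar from Teichm\"uller's displacement problem; compare \cite{VZ}.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Necessity follows from Theorem \ref{main}(2). Assume $\sys(\Sigma)>0$ and put $E=S\setminus\Sigma$. Extending dilatations by zero to $E$ shows that every point of $T(\Sigma)$ is a surface of the same kind. So it suffices to treat the base point. The surface has no cusps. Its injectivity radius is therefore bounded below, and its essential annuli have bounded modulus.

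Let $f_i$ fix $\partial\Sigma$ pointwise, with $K(f_i)\to1$. The ends given by the discs are dense among the ends of $\Sigma$. So $f_i$ fixes every end, and extends by the identity on $E$ to a homeomorphism of $S$. Rickman's lemma \cite{Ri} says that a homeomorphism which is $K$-quasiconformal off a closed set, and is the identity on that set, is $K$-quasiconformal. Hence $f_i\to\mathrm{id}$ uniformly on $S$.

We claim that $\sup_xd_\Sigma(x,f_ix)\to0$. Otherwise, along a subsequence, there are points $x_i$ converging to a point of $E$ with $d_\Sigma(x_i,f_ix_i)$ bounded below. In a local coordinate let $a_i\in E$ be closest to $x_i$, and put $r_i=|x_i-a_i|$. The bound on moduli gives $b_i\in E$ with $r_i\le|b_i-a_i|\le Mr_i$, for a fixed $M$.

The maps $z\mapsto(f_i(a_i+r_iz)-a_i)/r_i$ are defined on discs exhausting $\mathbb C$. They fix $0$ and a point of modulus in $[1,M]$, so they converge to the identity. Thus $|f_i(x_i)-x_i|/r_i\to0$. Since $\Sigma$ contains the disc of radius $r_i$ about $x_i$, we get $d_\Sigma(x_i,f_ix_i)\to0$. This proves the claim.

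For large $i$, the map $f_i$ moves each point by less than the injectivity radius. It then has a lift at bounded distance from the identity, so its class is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
For $n\ge2$ let $B_n$ consist of $2n$ equally spaced points on $|z|=4^{-n}$. Let $\Sigma$ be the double cover of $\{0<|z|<1\}$ branched over $\bigcup B_n$, with trivial monodromy along the unit circle.

Put $B=\{0\}\cup\bigcup B_n$. No annulus of very large modulus in $\{|z|<1\}\setminus B$ surrounds two points of $B$. Indeed, we may take it to be round. If its inner disc contains a point of $B_n$ and a second point of $B$, then it contains the neighbouring points of $B_n$, and so all of $B_n$. It then contains $B_{n-1},\dots,B_2$ and the unit circle, which is absurd.

The collar of a very short geodesic of $\Sigma$ is preserved by the covering involution or is disjoint from its image. Half of the collar would cover such an annulus with degree at most two. So $\sys(\Sigma)>0$.

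Let $\beta$ be a Lipschitz function supported in $[1/2,2]$ with $\beta(1)=1$. The map $z\mapsto z\exp(i\pi\beta(4^n|z|)/n)$ preserves $B$ and has dilatation $1+O(1/n)$. For $n\ge3$ it has a lift $f_n$ that is the identity on the connected part of $\Sigma$ over $|z|>2\cdot4^{-n}$. An arc between adjacent points of $B_n$ lifts to a closed curve that crosses its $f_n$-image exactly once. So $[f_n]\ne1$ in $\PModI(\Sigma)$, and the base point is not regular.
\end{proof}

\subsection{The full modular group}

\begin{proof}[Proof of Theorem \ref{fuji}]
We approximate an arbitrary base point $R$. The thrice-punctured sphere is trivial, so assume that $R$ has simple closed geodesics. As in \cite{Fu,Ma}, we first isolate part of the length spectrum.

Let $\sigma>0$ be the infimum of the lengths of simple closed geodesics. For small $\theta>0$ choose one, $c$, of length less than $(1+\theta/\pi)\sigma$. Graft a flat cylinder of height $\theta$ along $c$. By the Schwarz lemma argument of \cite[Theorem 3.1]{McM}, which does not depend on the type of the surface, this multiplies the length of $c$ by at most $\pi/(\pi+\theta)$.

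The deformation has dilatation $1+O(\theta)$ and is conformal outside a collar of $c$. It is therefore asymptotically isometric at infinity. So the new surface has the following property: for some $\sigma'$, the simple closed geodesics shorter than $\sigma'$ form a finite non-empty set. This property is open, because a $K$-quasiconformal map changes geodesic lengths by a factor of at most $K$.

Apply Theorem \ref{rigid} to the new surface, taking for $\Lambda$ the attracting fixed points of three hyperbolic elements. We obtain a nearby surface $R'$ that still has the property. Suppose $R'$ has self-maps $f_i$ in distinct homotopy classes with $K(f_i)\to1$. They send a shortest simple closed geodesic to one of finitely many classes. So, along a subsequence, suitable lifts converge to an isometry.

The lifts of $f_{i+1}^{-1}f_i$ then tend to the identity. By discreteness they eventually commute with the three hyperbolic elements, and so fix $W\Lambda$ pointwise. By Theorem \ref{rigid} they commute with the whole group. Thus $f_{i+1}$ is homotopic to $f_i$, a contradiction. So $R'$ lies in the region of discontinuity.
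\end{proof}

\section{Holomorphicity of sewing}\label{sewing}

Let $Y=\Sigma_1\sqcup\dots\sqcup\Sigma_r$, and let $T(Y)$ and $\M(Y)$ be the corresponding products. Choose any family of disjoint pairs of boundary circles, each with an orientation-reversing quasisymmetric identification. No uniformity is required. The welding of \cite[Section 3]{RS} is local at each seam. It produces a Riemann surface $\Sigma$ in which the seams form a locally finite family of quasicircles. We assume that $\Sigma$ is connected and bordered.

Given a quasiconformal map $f$ of $Y$, sew $f(Y)$ by the transported identifications. Quasicircles are removable, so $f$ extends to a quasiconformal map of $\Sigma$ with the same dilatation.

\begin{lemma}
This construction defines maps $\mathcal S_T:T(Y)\to T(\Sigma)$ and $\mathcal S_M:\M(Y)\to\M(\Sigma)$.
\end{lemma}

\begin{proof}
A quasiconformal self-map $\rho$ of $Y$ that fixes $\partial Y$ pointwise induces a quasiconformal self-map of $\Sigma$. This map fixes $\partial\Sigma$ pointwise, because each point of $\partial\Sigma$ is either a limit of points of seams or a border point of $Y$. So $\mathcal S_M$ is well defined.

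Suppose moreover that $\rho$ is trivial rel boundary. By \eqref{qi}, the geodesic homotopy from the identity to $\rho$ has tracks of bounded hyperbolic length in $Y$. It extends by the identity to the seams. By the Schwarz lemma its tracks have bounded length in $\Sigma$ too. So the induced map has a lift at bounded distance from the identity, and is trivial rel $\partial\Sigma$. Hence $\mathcal S_T$ is well defined.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
We follow the method of \cite[Section 6]{RS}. The seams have measure zero, so $Y$ and $\Sigma$ have the same ball of Beltrami differentials. The fundamental projections from this ball satisfy $\Phi_\Sigma=\mathcal S_T\circ\Phi_Y$. Both are holomorphic surjections with local holomorphic sections through every point \cite[Chapter 3]{Nag}.

Sections of $\Phi_Y$ show that $\mathcal S_T$ is holomorphic. Composing sections of $\Phi_\Sigma$ with $\Phi_Y$ gives local holomorphic sections of $\mathcal S_T$ through every point. So $\mathcal S_T$ is a surjective split submersion, and in particular it is open.

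If all the systoles are positive, the set $T^{\reg}(Y)\cap\mathcal S_T^{-1}(T^{\reg}(\Sigma))$ is therefore open, dense and invariant, by Theorem \ref{main}(1),(2). The projections to the moduli spaces are local biholomorphisms at regular points. Hence $\mathcal S_M$ is a holomorphic split submersion on the image of this set.
\end{proof}

\section{Concluding remarks}

Suppose the border of $\Sigma$ consists of circles. Sewing in punctured discs turns a rigged bordered surface into a punctured surface with local coordinates. By removability of the seams, two rigged surfaces are equivalent before capping exactly when they are equivalent afterwards. So the results above also hold in the puncture model of \cite{RS}.

Theorem \ref{main} decides, for every bordered surface, whether the regular part is empty or dense. We have not characterized all surfaces for which it is the whole space. Theorem \ref{sharp}(2) shows that such a characterization must involve more than the systole.

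\section{Notation}\label{notation}

\begin{itemize}
\item $\M(\Sigma)$, $\M^{\reg}(\Sigma)$: the rigged moduli space and its regular part.
\item $\Lambda$, $o$, $C_H$: three ideal points, their centre, and the convex hull of $H\Lambda$.
\item $\chi$, $\chi'$: the first and second patterns.
\item $\ell$, $\lambda$: distance shortened by $\chi$, and by both patterns.
\item $m(\gamma)$, $v$: the $\ell$-midpoint of $[o,\gamma o]$, and the height above $\Gamma o$.
\item $H_n$: the group generated by the elements with $\ell(\gamma)\le n$.
\item $z$, $h$, $w$: the scale, depth and weight of a round; $\eps=\sqrt\kappa\,z$.
\item $X'$, $X_k$, $\Delta(X)$: the partner, iterates and displacement of a midpoint.
\end{itemize}

\end{document}
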